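\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\re}{Re}

\title{Polynomials Vanishing on Their Own Support\\ and a Converse to the Tropical\\ Combinatorial Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tropical polynomial always has a non-root among its own exponent vectors, and this remains true when the integer grid is replaced by any increasing grid. This is the Tropical Combinatorial Nullstellensatz of D.~Grigoriev and V.~Podolskii. They list its classical analog as an open question going back to J.-J.~Risler and F.~Ronga (1990). We consider three questions:
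\begin{enumerate}
\item Can a non-zero classical polynomial vanish at all of its exponent vectors?
\item For which grids does the classical analog hold in any number of variables?
\item For which matrices are all principal minors of all Kronecker powers non-zero?
\end{enumerate}
For the first question we give an explicit such polynomial with coefficients $\pm1$, so the classical analog is false. The least possible individual degree of a counterexample is $3$. For the second question we show that a grid of algebraic numbers works iff it is increasing in a $p$-adic absolute value or its non-zero terms form a geometric progression whose ratio has a real conjugate greater than $1$. Thus, apart from geometric progressions, the classical statement holds only when it follows from the tropical one. We derive this from an answer to the third question, which is a local-global principle valid over number fields and in positive characteristic.
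\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{support} $\Supp(p)$ of a polynomial $p(x_1,\ldots,x_n)$ is the set of exponent vectors $J\in\bb{N}^n$ of its monomials. A set of points $R$ is a \emph{testing set} for a finite $S\subseteq\bb{N}^n$ if every non-zero polynomial with $\Supp(p)\subseteq S$ has a non-root in $R$. By linear algebra a testing set has at least $|S|$ points.

The most natural candidate of this size is $S$ itself. More generally, one can fix a \emph{grid}, that is a sequence of numbers $\alpha_0,\alpha_1,\ldots$, and take
$$
R_S=\{(\alpha_{j_1},\ldots,\alpha_{j_n}) \mid (j_1,\ldots,j_n)\in S\}.
$$
The integer grid $\alpha_j=j$ gives $R_S=S$.

Several classical facts suggest that $R_S$ should be a testing set. If $S$ is a box and the $\alpha_j$ are distinct, this is the interpolation lemma on which Alon's Combinatorial Nullstellensatz~\cite{Alon} rests. For one variable and distinct positive $\alpha_j$ it follows from Descartes' rule of signs. For $\alpha_j=q^j$ with a real $q>1$ it holds for every $S$, because the matrix $(q^{\langle I,J\rangle})_{I,J\in S}$ is positive definite. Geometric progressions are also the basis of the identity tests for sparse polynomials with unknown support~\cite{GK,BT}.

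Grigoriev and Podolskii~\cite{GP} studied the same problem in the max-plus semiring. There a polynomial is a function $\max_{J\in S}(c_J+\langle J,\vec x\rangle)$, and its roots are the points where the maximum is attained more than once. They proved that in this setting $R_S$ is a testing set for every $S$ and every increasing grid, and they singled out $R_S=S$ as the key example. For the classical counterpart they refer to an open question of Risler and Ronga~\cite{RR}. They used their theorem to prove a tropical Schwartz--Zippel Lemma, which contains the isolation lemma. The exact form of the latter was recently found by Faber and Harris~\cite{FH}. We are not aware of any progress on the question of Risler and Ronga.

\paragraph{Our results.} We settle this question and describe all algebraic grids for which the classical statement is true.

The first result is that $S$ need not be a testing set for $S$. We construct a homogeneous polynomial with coefficients $\pm1$ that vanishes at every point of its own support (Theorem~\ref{thm:example}). The example can be checked by hand. The exact cancellation in it comes from Gauss's arctangent formula for $\pi$.

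The second result explains which grids work. There are two easy reasons for $R_S$ to be a testing set for all $S$. One is positive definiteness, as above. The other is tropical: if the grid is increasing in a non-archimedean absolute value, then the tropical theorem prevents any cancellation. We show that for grids of algebraic numbers, and for all grids in positive characteristic, there are no other reasons (Theorem~\ref{thm:grids}). In particular, the integer grid works for polynomials of individual degree at most $2$ and fails in degree $3$ (Corollary~\ref{cor:degree}). The only infinite grids of integers that work are geometric progressions, possibly preceded by a zero (Corollary~\ref{cor:integers}).

The third result is the general statement behind this classification. The evaluation matrices of the sets $R_S$ are the principal submatrices of the Kronecker powers of a Vandermonde matrix. Consider instead an arbitrary matrix with unit diagonal over a number field. We prove that if no principal minor of its Kronecker powers vanishes, then a single place of the field certifies this for all minors at once. Either all of them are positive under some complex embedding, or all of them are congruent to $1$ modulo some prime ideal (Theorem~\ref{thm:local_global}). For a matrix with non-zero entries we turn this into a condition on the matrix itself: at some place it is either Hermitian positive definite up to scaling, or its tropical determinant is attained only on the diagonal (Theorem~\ref{thm:explicit}).

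We do not determine the least number of variables in a counterexample for the integer grid. Our example has $424$ variables, and we do not know whether two are enough.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:example} contains the counterexample and does not depend on the later sections. Section~\ref{sec:local_global} is devoted to the local-global principle, and Section~\ref{sec:local} makes its two local conditions explicit. The classification of grids is obtained in Section~\ref{sec:grids}.

\section{Preliminaries}\label{sec:prelim}

From now on all polynomials are classical. We let $\bb{N}=\{0,1,\ldots\}$, write $\vec x^{\,J}=x_1^{j_1}\cdots x_n^{j_n}$ for $J=(j_1,\ldots,j_n)$, and put $0^0=1$. The imaginary unit is denoted by $\ii$.

A \emph{grid} over a field $\bb{F}$ is a sequence $\alpha_0,\ldots,\alpha_d\in\bb{F}$ with $d\geq1$ and $\alpha_j\neq0$ for $j\geq1$. The last restriction is harmless: if $\alpha_j=0$ for some $j\geq1$, then $x^j$ vanishes on $R_{\{j\}}$. We call the grid \emph{testing} if $R_S$ is a testing set for $S$ for all $n$ and all $S\subseteq\{0,\ldots,d\}^n$.

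Let $V=(V_{ab})_{a,b\in E}$ be a square matrix indexed by a finite set $E$. For $I,J\in E^n$ and $S\subseteq E^n$ denote
$$
V(I,J)=\prod_{l=1}^n V_{i_lj_l},\qquad V[S]=\bigl(V(I,J)\bigr)_{I,J\in S}.
$$
Thus $V[S]$ is a principal submatrix of the Kronecker power $V^{\otimes n}$. The determinant of the empty matrix is $1$. We call $V$ \emph{stably non-singular} if $\det V[S]\neq0$ for all $n$ and all $S\subseteq E^n$.

For $V=(\alpha_a^b)_{0\leq a,b\leq d}$ the matrix $V[S]$ maps the coefficients of a polynomial with support in $S$ to its values on $R_S$. Hence a grid is testing iff its Vandermonde matrix is stably non-singular.

A \emph{scaling} of $V$ is a matrix $D_1VD_2$, where $D_1$ and $D_2$ are non-singular diagonal matrices. Scaling $V$ results in a scaling of each $V[S]$. So it preserves stable non-singularity, as well as the ratio of $\det V[S]$ to the product of the diagonal entries of $V[S]$. In particular, a matrix with non-zero diagonal entries may be assumed to have unit diagonal.

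A \emph{valuation} of $\bb{F}$ is a map $v$ from $\bb{F}\setminus\{0\}$ to a totally ordered abelian group, extended by $v(0)=\infty$, such that $v(xy)=v(x)+v(y)$ and $v(x+y)\geq\min(v(x),v(y))$. If a sum has exactly one term of the least valuation, then the sum has that valuation. The elements $x$ with $v(x-1)>0$ form a multiplicative group. The non-trivial valuations of a number field are, up to equivalence, the $\mathfrak p$-adic ones.

We use two standard facts. The first is Chevalley's extension theorem~\cite[Theorem~10.2]{Mat}: for any proper ideal of a subring of $\bb{F}$ there is a valuation of $\bb{F}$ that is non-negative on the subring and positive on the ideal. The second concerns a number field $L$ with $r$ real embeddings and $s$ pairs of complex ones. These embeddings define a ring homomorphism $L\to\bb{R}^r\times\bb{C}^s$ that takes a basis over $\bb{Q}$ to a basis over $\bb{R}$.

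\section{A Polynomial Vanishing on Its Own Support}\label{sec:example}

\begin{theorem}\label{thm:example}
There is a non-zero homogeneous polynomial $p$ in $424$ variables with coefficients $\pm1$ such that $p(J)=0$ for all $J\in\Supp(p)$.
\end{theorem}

Call a polynomial $f=\sum_J\varepsilon_J\vec x^{\,J}$ with coefficients in $\{\pm1,\pm\ii\}$ an \emph{eigenpolynomial} with eigenvalue $\lambda$ if
$$
f(J)=\lambda\varepsilon_J\quad\text{for all } J\in\Supp(f).
$$
If $\lambda$ is purely imaginary, then the real part of $f$ vanishes on its own support. We will obtain such an eigenvalue as a product of eigenvalues provided by the following lemma.

\begin{lemma}\label{lem:block}
Let $(a_1,b_1),\ldots,(a_t,b_t)$ be pairs of positive integers and let $\rho=\prod_{l}(a_l/b_l)^{b_l-a_l}$. Then there is a homogeneous eigenpolynomial in $4+2t$ variables with four monomials and coefficients $1,\ii,-1,-\ii$, whose eigenvalue is a positive multiple of $12+\rho\ii$.
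\end{lemma}

\begin{proof}
Consider the vectors
\begin{align*}
J_0&=(1,2,2,3,\ a_1,b_1,\ldots,a_t,b_t), & J_1&=(2,2,3,1,\ b_1,a_1,\ldots,b_t,a_t),\\
J_2&=(2,3,1,2,\ a_1,b_1,\ldots,a_t,b_t), & J_3&=(3,1,2,2,\ b_1,a_1,\ldots,b_t,a_t),
\end{align*}
indexed by residues modulo $4$. One and the same permutation of coordinates takes each $J_r$ to $J_{r+1}$. Therefore the value of the monomial $\vec x^{\,J_s}$ at the point $J_r$ depends only on $s-r$. Denote it by $k_{s-r}$. With $A=\prod_l a_l^{a_l}b_l^{b_l}$ we have $\prod_l a_l^{b_l}b_l^{a_l}=A\rho$, and evaluation at $J_0$ gives
\begin{align*}
k_0&=2^2\cdot2^2\cdot3^3A=432A, & k_1&=2^2\cdot2^3\cdot3^1A\rho=96A\rho,\\
k_2&=2^3\cdot2^1\cdot3^2A=144A, & k_3&=2^1\cdot2^2\cdot3^2A\rho=72A\rho.
\end{align*}
Let $f=\sum_s\ii^s\vec x^{\,J_s}$. Then
$$
f(J_r)=\sum_s\ii^sk_{s-r}=\ii^r\bigl(k_0-k_2+(k_1-k_3)\ii\bigr)=\ii^r\cdot24A(12+\rho\ii),
$$
as required.
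\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Apply Lemma~\ref{lem:block} to the following three lists of pairs. The last column shows the eigenvalue up to a positive factor.
$$
\begin{array}{l|c|c|c}
\text{pairs} & \text{variables} & \rho & \text{eigenvalue}\\ \hline
(2,3) & 6 & 12/18 & 18+\ii\\
(1,2),\ (4,6),\ (18,19) & 10 & 12/57 & 57+\ii\\
(4,8),\ (6,7),\ (16,17),\ (238,239) & 12 & 12/239 & 239+\ii
\end{array}
$$

Conjugating the coefficients of an eigenpolynomial conjugates its eigenvalue. A product of eigenpolynomials in disjoint sets of variables is an eigenpolynomial, and the eigenvalues multiply. Let $f$ be the product of $24$ copies of the first polynomial, $16$ copies of the second one, and $10$ copies of the conjugate of the third one, all in disjoint variables. It is homogeneous and has $24\cdot6+16\cdot10+10\cdot12=424$ variables. Its eigenvalue $\lambda$ is a positive multiple of
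\begin{equation}\label{eq:gauss}
(18+\ii)^{24}(57+\ii)^{16}(239-\ii)^{10}.
\end{equation}
We have
\begin{align*}
18+\ii&=(2-\ii)^2(2+3\ii),\\
57+\ii&=-(1+\ii)(2+\ii)^3(2+3\ii),\\
239-\ii&=-(1+\ii)(2-3\ii)^4.
\end{align*}
So the number~\eqref{eq:gauss} equals $5^{48}\,13^{40}(1+\ii)^{26}=2^{13}\,5^{48}\,13^{40}\,\ii$, and $\lambda$ is purely imaginary.

Let $p$ be the sum of those terms $\varepsilon_J\vec x^{\,J}$ of $f$ that have $\varepsilon_J=\pm1$. It is non-zero, since each factor of $f$ has a term with coefficient $1$. At real points we have $p=\re f$. Hence for $J\in\Supp(p)$ we get $p(J)=\re(\lambda\varepsilon_J)=0$.
\end{proof}

The exponents in~\eqref{eq:gauss} are taken from Gauss's identity
$$
\frac{\pi}{4}=12\arctan\frac1{18}+8\arctan\frac1{57}-5\arctan\frac1{239}.
$$

Once there is one counterexample, there are supports for which the test misses almost the whole space of polynomials.

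\begin{corollary}
There are $\epsilon>0$ and arbitrarily large supports $S$ such that the polynomials with support in $S$ that vanish on $S$ form a space of dimension $|S|-|S|^{1-\epsilon}$.
\end{corollary}

\begin{proof}
Let $T$ be the support from Theorem~\ref{thm:example} and let $V=(a^b)_{0\leq a,b\leq239}$. The rank of $V[T]$ is $|T|^{1-\epsilon}$ for some $\epsilon>0$. For $S=T^m$ the matrix $V[S]=V[T]^{\otimes m}$ has rank $|S|^{1-\epsilon}$.
\end{proof}

\begin{remark}
The tropical theorem of~\cite{GP} allows a separate increasing grid for each variable. If these grids may be chosen after the polynomial, a classical counterexample is much easier to find. For instance, $1-xy^2+x^3y^3$ vanishes at the points $(\frac{80}{189},\frac{189}{100})$, $(\frac12,2)$, $(\frac{100}{189},\frac{189}{80})$, which increase in both coordinates. The difficulty in Theorem~\ref{thm:example} and below is to get an exact zero on a prescribed grid.
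\end{remark}

\section{Local-Global Principle for Principal Minors}\label{sec:local_global}

We now turn to arbitrary matrices.

\begin{theorem}\label{thm:local_global}
Let $\bb{F}$ be a number field or a field of positive characteristic. A square matrix $V$ over $\bb{F}$ with unit diagonal is stably non-singular iff at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a valuation $v$ of $\bb{F}$ such that $v(\det V[S]-1)>0$ for all $S$.
\item[(b)] There is an embedding $\sigma\colon\bb{F}\to\bb{C}$ such that $\sigma(\det V[S])$ is a positive real number for all $S$.
\end{enumerate}
\end{theorem}

Clearly each of the conditions is sufficient. For the converse we show that the ratios of principal minors support a kind of addition and multiplication. This is similar in spirit to the use of series and parallel connections to locate zeros of graph polynomials~\cite{Sokal}.

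Suppose that $V$ is stably non-singular and has unit diagonal. For $S\subseteq E^n$ and $O\in S$ let
$$
c(S,O)=\frac{\det V[S\setminus\{O\}]}{\det V[S]}-1.
$$
Denote by $\CC$ the set of these numbers over all $n$, $S$ and $O$. One-element sets show that $0\in\CC$. Stable non-singularity gives $-1\notin\CC$. Removing the elements of $S$ one at a time we get
\begin{equation}\label{eq:chain}
\det V[S]=\prod_{l=1}^{|S|}(1+c_l)^{-1}\quad\text{for some } c_1,\ldots,c_{|S|}\in\CC.
\end{equation}

\begin{lemma}\label{lem:operations}
Over any field, if $c,c'\in\CC$, then $c+c'\in\CC$ and $c+c'+cc'\in\CC$.
\end{lemma}

\begin{proof}
Let $c=c(S,O)$ and $c'=c(S',O')$.

By Cramer's rule $1+c$ is the diagonal entry of $V[S]^{-1}$ indexed by $O$. Since $V[S\times S']^{-1}=V[S]^{-1}\otimes V[S']^{-1}$, we have
$$
1+c\bigl(S\times S',(O,O')\bigr)=(1+c)(1+c').
$$
This proves the second claim.

For the first claim put $O$ in the first position and write
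$$
V[S]=\begin{pmatrix}1&\vec a^{\,T}\\ \vec b&M\end{pmatrix},\qquad A=M-\vec b\,\vec a^{\,T}.
$$
Then $\det A=\det V[S]\neq0$ and $\det M=\det(A+\vec b\,\vec a^{\,T})=(1+\vec a^{\,T}A^{-1}\vec b)\det A$. Hence
\begin{equation}\label{eq:schur}
c=\vec a^{\,T}A^{-1}\vec b.
\end{equation}
Define $\vec a\,'$, $\vec b\,'$ and $A'$ for the pair $(S',O')$ in the same way, and consider
$$
S''=(S\times\{O'\})\cup(\{O\}\times S'),\qquad O''=(O,O').
$$
For this pair the vectors are the concatenations $(\vec a,\vec a\,')$ and $(\vec b,\vec b\,')$. Let $I\in S\setminus\{O\}$ and $J\in S'\setminus\{O'\}$. The entry of $V[S'']$ in row $(I,O')$ and column $(O,J)$ is $V(I,O)V(O',J)=b_Ia'_J$, and the opposite entry is $b'_Ja_I$. These entries cancel when we form the matrix $A''$ of the new pair. Since $V$ has unit diagonal, the remaining blocks of $A''$ are $A$ and $A'$. Now~\eqref{eq:schur} gives $c(S'',O'')=c+c'$.
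\end{proof}

We also need a fact on cones. It is a finite-dimensional relative of the theorem of Krein and Rutman on commuting positive operators~\cite{KR}, and we include a direct proof.

\begin{lemma}\label{lem:cone}
Let $Q$ be a closed convex cone with non-empty interior in $W=\bb{R}^r\times\bb{C}^s$. Suppose that $Q$ is closed under coordinate-wise multiplication and that each of the $r$ real coordinates takes a negative value on $Q$. Then $Q=W$.
\end{lemma}

\begin{proof}
We argue by induction on $r+s$, the case $r+s=0$ being trivial.

Since $Q$ has non-empty interior, we can pick $x\in Q$ whose coordinates have distinct non-zero absolute values and whose complex coordinates have arguments that are irrational multiples of $\pi$. Rescale $x$ so that its largest coordinate $x_j$ has absolute value $1$. The limit points of the sequence $x,x^2,x^3,\ldots$ lie in $Q$ and vanish outside of the coordinate $j$.

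If this coordinate is complex, the limit points fill the unit circle of the $j$-th factor $W_j$. If it is real, one of them is the unit vector $e_j$. In this case take $y\in Q$ with $y_j<0$ and note that $ye_j=y_je_j\in Q$. In both cases $W_j\subseteq Q$.

It follows that $Q=W_j\times Q'$ for a cone $Q'$ in the product of the other factors. The cone $Q'$ inherits all assumptions of the lemma, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local_global}]
Let $V$ be stably non-singular. We distinguish two cases.

Suppose first that $\CC=-\CC$. In positive characteristic this always holds, since $\CC$ is closed under addition. By Lemma~\ref{lem:operations} the set $\CC$ is an additive group closed under multiplication. So it is an ideal of the ring $\bb{Z}\cdot1+\CC$, and this ideal is proper because $-1\notin\CC$. By Chevalley's theorem there is a valuation positive on $\CC$. Then~\eqref{eq:chain} gives condition~(a).

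Now suppose that $\CC\neq-\CC$, so that $\bb{F}$ is a number field. Let $L$ be the span of $\CC$ over $\bb{Q}$. It is non-zero, and by Lemma~\ref{lem:operations} it is closed under multiplication. Multiplication by a non-zero element of $L$ is an injective and hence bijective linear map of $L$. Thus $L$ contains $1$ and is a field. We identify it with its image in $W=\bb{R}^r\times\bb{C}^s$.

Consider the set
$$
P=\{c/m \mid c\in\CC,\ m=1,2,\ldots\}.
$$
It is closed under addition and under multiplication by non-negative rationals, and it contains a basis of $W$. So its closure $Q$ in $W$ is a closed convex cone with non-empty interior. For $c,c'\in\CC$ apply Lemma~\ref{lem:operations} to $mc$ and $mc'$. We obtain
$$
\frac{mc+mc'+m^2cc'}{m^2}\in P,
$$
and letting $m\to\infty$ we get $cc'\in Q$. Therefore $Q$ is closed under multiplication.

We claim that $Q\neq W$. Otherwise $P$ is dense in $W$, and for every $c\in\CC$ the point $-c$ lies inside a full-dimensional simplex with vertices in $P$. All these points belong to $L$, so the barycentric coordinates of $-c$ are rational. Hence $-c\in P$, that is $-mc\in\CC$ for some $m\geq1$. But then $-c=-mc+(m-1)c\in\CC$. This holds for every $c$, contrary to our assumption.

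By Lemma~\ref{lem:cone} some real embedding of $L$ is non-negative on $\CC$. Extend it to an embedding $\sigma\colon\bb{F}\to\bb{C}$. Then~\eqref{eq:chain} gives condition~(b).
\end{proof}

\section{Local Conditions}\label{sec:local}

Conditions (a) and (b) still involve all Kronecker powers. In this section we replace them by conditions on $V$ alone.

\begin{theorem}\label{thm:explicit}
Let $\bb{F}$ be a number field or a field of positive characteristic. A square matrix $V$ over $\bb{F}$ with non-zero entries is stably non-singular iff at least one of the following holds.
\begin{enumerate}
\item[(T)] There is a valuation $v$ of $\bb{F}$ such that $\sum_a v(V_{a,\pi(a)})>\sum_a v(V_{aa})$ for every permutation $\pi$ of $E$ other than the identity.
\item[(H)] There is an embedding $\sigma\colon\bb{F}\to\bb{C}$ such that some scaling of $\sigma(V)$ over $\bb{C}$ is Hermitian and positive definite.
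\end{enumerate}
\end{theorem}

Both conditions are invariant under scaling, so we may assume that $V$ has unit diagonal. The theorem then follows from Theorem~\ref{thm:local_global} and Lemmas~\ref{lem:tropical} and~\ref{lem:hermitian} below. As usual in problems on diagonal scaling (see e.g.~\cite{ES}), we work with products of entries along cycles.

\subsection{Valuations}

By a \emph{cycle} we mean a simple directed cycle of length at least $2$ in the complete directed graph on $E$. For a cycle $C$ let $v(C)$ be the sum of $v(V_{ab})$ over its arcs $(a,b)$. For a matrix with unit diagonal the inequalities in (T) say exactly that $v(C)>0$ for all cycles.

\begin{lemma}\label{lem:tropical}
Let $V$ have non-zero entries and unit diagonal, and let $v$ be a valuation. Then $v(\det V[S]-1)>0$ for all $S$ iff $v(C)>0$ for all cycles $C$.
\end{lemma}

\begin{proof}
Suppose that $v(C)>0$ for all cycles. We argue coordinate by coordinate, as in the proof of the tropical theorem in~\cite{GP}. Consider the term of $\det V[S]$ corresponding to a permutation $\pi$ of $S$ other than the identity. For a fixed coordinate $l$ the arcs $(i_l,\pi(I)_l)$, $I\in S$, form a multigraph on $E$ in which every vertex has equal in-degree and out-degree. This multigraph splits into loops and cycles, and for at least one $l$ there is a cycle. So the term has positive valuation. The identity contributes $1$, and thus $v(\det V[S]-1)>0$.

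Conversely, suppose there is a cycle with $v(C)\leq0$. Take a shortest one and let $T\subseteq E$ be its vertex set. We claim that $v(C')>0$ for every other cycle $C'$ with vertex set $T$. For each arc $e$ of $C'$ that is not in $C$, let $Z_e$ be the cycle formed by $e$ and the path in $C$ from the head of $e$ to its tail. It is shorter than $C$, so $v(Z_e)>0$. View cycles as integer vectors indexed by arcs. The vector $\sum_eZ_e-C'$ is a circulation supported on $C$, so it equals $qC$ for an integer $q$. Looking at an arc of $C$ that is not in $C'$ we see that $q\geq0$. Hence
$$
v(C')=\sum_ev(Z_e)-q\,v(C)>0.
$$

Every non-identity permutation of $T$ that is not a single cycle of length $|T|$ is a product of shorter cycles. Thus in the expansion of $\det V[T]-1$ the term of $C$ is the only one with non-positive valuation. It follows that $v(\det V[T]-1)\leq0$.
\end{proof}

\subsection{Complex embeddings}

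Here we reuse the construction of Section~\ref{sec:example}. This time a sign is enough, and no exact identity is needed.

\begin{lemma}\label{lem:hermitian}
Let $V$ be a complex matrix with non-zero entries and unit diagonal. Then all numbers $\det V[S]$ are real and positive iff some scaling of $V$ is Hermitian and positive definite.
\end{lemma}

\begin{proof}
Kronecker powers and principal submatrices of a Hermitian positive definite matrix are again Hermitian positive definite. The ratio of a principal minor to the product of its diagonal entries is invariant under scaling. This proves one direction.

Suppose now that all $\det V[S]$ are positive. For $a\neq b$ let $t_{ab}=V_{ab}V_{ba}$. The minor $1-t_{ab}$ is positive, so $t_{ab}$ is a non-zero real number less than $1$. The number $c=t_{ab}/(1-t_{ab})$ belongs to $\CC$. By Lemma~\ref{lem:operations} so does $mc$ for every $m\geq1$, and therefore $1+mc$ is a ratio of positive minors. Hence $c\geq0$ and $t_{ab}>0$.

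Fix $o\in E$. Let $d_o=1$ and $d_a=V_{oa}/\sqrt{t_{oa}}$ for $a\neq o$. Replacing $V_{ab}$ by $d_aV_{ab}/d_b$ does not change the minors $\det V[S]$ and makes $V_{oa}=V_{ao}>0$ for all $a$. It remains to show that after this $V$ is Hermitian. Indeed, its principal minors are positive, so it will be positive definite.

Take distinct $a,b\neq o$ and let
$$
z=V_{oa}V_{ab}V_{bo},\qquad z'=V_{ob}V_{ba}V_{ao}.
$$
We need to show that $z'=\bar z$. The product $zz'=t_{oa}t_{ab}t_{ob}$ is real. The sum $z+z'$ is real too, since
$$
\det V[\{o,a,b\}]=1-t_{oa}-t_{ab}-t_{ob}+z+z'.
$$
So either $z'=\bar z$, or $z$ and $z'$ are distinct real numbers. Assume the latter.

Let $J_0,J_1,J_2,J_3$ be the successive left cyclic shifts of $J_0=(o,a,a,b)$. Then $V(J_r,J_s)=k_{s-r}$, with indices modulo $4$, where
$$
k_0=1,\qquad k_1=z,\qquad k_2=t_{oa}t_{ab},\qquad k_3=z'.
$$
These numbers are real, while $\lambda=\sum_j\ii^jk_j=1-k_2+(z-z')\ii$ is not. Hence $\re\lambda^m\leq0$ for some $m\geq1$. Consider the set
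$$
S=\{(J_{r_1},\ldots,J_{r_m}) \mid |\vec r|\text{ is even}\}\subseteq E^{4m},\qquad |\vec r|=r_1+\ldots+r_m.
$$
If $|\vec r|$ is even, then
$$
\sum_{|\vec s|\text{ even}}\ii^{|\vec s|}\prod_{l=1}^mk_{s_l-r_l}
=\re\sum_{\vec s}\ii^{|\vec s|}\prod_{l=1}^mk_{s_l-r_l}
=\re\bigl(\ii^{|\vec r|}\lambda^m\bigr)=\ii^{|\vec r|}\re\lambda^m.
$$
So $\re\lambda^m$ is an eigenvalue of $V[S]$. But a matrix with positive principal minors has no real non-positive eigenvalue~\cite{FP}, because
$$
\det(V[S]+x\cdot\mathrm{Id})=\sum_{T\subseteq S}x^{|S\setminus T|}\det V[T]>0\quad\text{for } x\geq0.
$$
This contradiction completes the proof.
\end{proof}

\section{Classification of Testing Grids}\label{sec:grids}

We can now prove the converse to the Tropical Combinatorial Nullstellensatz.

\begin{theorem}\label{thm:grids}
Let $\bb{F}$ be a number field or a field of positive characteristic. A grid $\alpha_0,\ldots,\alpha_d$ over $\bb{F}$ is testing iff at least one of the following holds.
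\begin{enumerate}
\item[(i)] There is a valuation $v$ of $\bb{F}$ such that $v(\alpha_0)>v(\alpha_1)>\ldots>v(\alpha_d)$.
\item[(ii)] The non-zero terms of the grid form a geometric progression, and its ratio becomes a real number greater than $1$ under some embedding $\bb{F}\to\bb{C}$.
\end{enumerate}
\end{theorem}

Condition (i) says that the tropicalization $-v(\alpha_0),\ldots,-v(\alpha_d)$ of the grid is increasing, which is the hypothesis of the tropical theorem in~\cite{GP}. Its sufficiency is essentially that theorem, and the sufficiency of (ii) is the classical positive definiteness mentioned in the Introduction. The new part is the necessity.

\begin{proof}
Let $E=\{j \mid \alpha_j\neq0\}$ and $V=(\alpha_a^b)_{a,b\in E}$. We first check that the grid is testing iff $V$ is stably non-singular. For $\alpha_0\neq0$ this was noted in Section~\ref{sec:prelim}. Let $\alpha_0=0$. The monomial $\vec x^{\,J}$ vanishes at the point of $R_S$ indexed by $I$ unless every non-zero position of $J$ is a non-zero position of $I$. Group the elements of $S$ by their sets of non-zero positions. The evaluation matrix becomes block triangular, and its diagonal blocks are principal submatrices of Kronecker powers of $V$. Every such submatrix occurs for some $S$, and the claim follows.

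The matrix $V$ has non-zero entries, so Theorem~\ref{thm:explicit} applies. It remains to show that (T) is equivalent to (i) and that (H) is equivalent to (ii). For $j,j+1\in E$ let
$$
t_j=\frac{V_{j,j+1}V_{j+1,j}}{V_{jj}V_{j+1,j+1}}=\frac{\alpha_j}{\alpha_{j+1}}.
$$

Condition (T) for the transposition of $j$ and $j+1$ states that $v(t_j)>0$. Together with $v(0)=\infty$ this gives (i). Conversely, for a permutation $\pi$ of $E$ summation by parts gives
$$
\sum_{a\in E}\bigl(v(V_{a,\pi(a)})-v(V_{aa})\bigr)=\sum_{a\in E}(\pi(a)-a)\,v(\alpha_a)=\sum_{j\in E,\ j<d}m_j\,v(t_j),
$$
where $m_j=\sum_{a\in E,\,a\leq j}(\pi(a)-a)$. The integers $m_j$ are non-negative, and they all vanish only for the identity. So (i) implies (T).

Suppose that (H) holds for an embedding $\sigma$. The numbers $t_j$ are invariant under scaling, and for a Hermitian positive definite matrix with non-zero entries they lie in $(0,1)$. Hence $0<\sigma(t_j)<1$. For $j,j+2\in E$ the ratio
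$$
\frac{V_{j,j+1}V_{j+1,j+2}V_{j+2,j}}{V_{j+1,j}V_{j+2,j+1}V_{j,j+2}}=\frac{\alpha_{j+1}^2}{\alpha_j\alpha_{j+2}}=\frac{t_{j+1}}{t_j}
$$
is also invariant under scaling, and for a Hermitian matrix it has absolute value $1$. Therefore all $t_j$ are equal, and we get (ii).

Conversely, if (ii) holds, then $\sigma(V)$ is a scaling of the matrix $(q^{ab})_{a,b\in E}$ with a real $q>1$. This matrix is symmetric, and its leading principal minors are positive by the Vandermonde formula. So it is positive definite.
\end{proof}

For the integer grid we obtain the exact degree at which the classical statement breaks down.

\begin{corollary}\label{cor:degree}
A non-zero complex polynomial of individual degree at most $2$ has a non-root in its own support. There is a non-zero polynomial with integer coefficients and individual degree $3$ that vanishes on its own support.
\end{corollary}

\begin{proof}
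The grid $0,1,2$ over $\bb{Q}$ satisfies (ii), and non-singularity of the evaluation matrices does not depend on the field of coefficients. The grid $0,1,2,3$ does not satisfy (ii). It does not satisfy (i) either, since $v(2)\geq0=v(1)$ for every valuation. So one of its evaluation matrices has a non-zero integer vector in the kernel.
\end{proof}

\begin{corollary}\label{cor:integers}
Let $\alpha_0,\alpha_1,\ldots$ be an infinite sequence of integers with $\alpha_j\neq0$ for $j\geq1$. Then $R_S$ is a testing set for every finite support $S$ in every number of variables iff the non-zero terms of the sequence form a geometric progression with an integer ratio $q\geq2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:grids} to the initial segments $\alpha_0,\ldots,\alpha_d$. For $d\geq2$ condition (i) implies that $\alpha_1$ is divisible by the $(d-1)$-th power of a prime, which is impossible for large $d$. So all segments are testing iff the non-zero terms form a geometric progression with a rational ratio $q>1$. An infinite geometric progression of non-zero integers has an integer ratio.
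\end{proof}

\begin{remark}
In characteristic zero the assumption that the grid is algebraic cannot be dropped from Theorem~\ref{thm:grids}. Consider the grid $t(1-t),\ 1-t,\ 1$ with a transcendental $t$. The determinants of its evaluation matrices are integer polynomials in $t$. They do not vanish identically, since $t=1/2$ gives a geometric progression with ratio $2$. So the grid is testing. It is not geometric, and (i) would require both $v(t)>0$ and $v(1-t)>0$, which is impossible.
\end{remark}

\end{document}
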